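\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sn}{\mathbb S}
\newcommand{\dd}{\,d\mu}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tz}{\mathring T}

\title[The Curvature Gap via the Ricci Tensor]{The Curvature Gap for Minimal Submanifolds in Spheres via the Ricci Tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C20, 53C24, 53C42}
\keywords{Minimal submanifold, sphere, higher codimension, Ricci tensor, Li--Li inequality, curvature gap}

\begin{document}

\begin{abstract}
Let $h$ be the second fundamental form of a closed minimal submanifold
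$M^n$ of a unit sphere, with $n\ge3$, and put $S=|h|^2$. We give a short
proof that either $M$ is totally geodesic or
$$
 \max_M S\ge\frac{4n(n-1)}{5n-4}.
$$
This implies the curvature gap of Li and Zhao in every dimension and
codimension. The proof uses Simons' identity, one integration by parts
for the Ricci tensor, and an elementary quartic matrix estimate.
\end{abstract}

\maketitle

\section{Introduction}

Consider a minimal immersion $F:M^n\to\Sn^{n+q}(1)$ of a closed manifold.
Denote its second fundamental form by $h$ and its shape operators by
$A_1,\ldots,A_q$, and put $S=|h|^2$ and $S_{\max}=\max_MS$. Lower bounds
for $S_{\max}$ start from Simons' formula
\begin{equation}\label{eq:simons}
 \frac12\Delta S=|\nabla h|^2+nS-Q,\qquad
 Q:=\sum_{\alpha,\beta}\ip{A_\alpha}{A_\beta}^2
   +\sum_{\alpha,\beta}|[A_\alpha,A_\beta]|^2.
\end{equation}
Suppose that $M$ is not totally geodesic. Simons~\cite{Simons} deduced
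that $S_{\max}\ge n/(2-1/q)$, and the cases of equality were determined by
Lawson~\cite{Lawson} and by Chern, do Carmo, and Kobayashi~\cite{CdCK}.
Li and Li~\cite{LiLi} proved the inequality $Q\le\frac32S^2$, which gives
$S_{\max}\ge2n/3$ in all codimensions. Chen and Xu~\cite{ChenXu} reached
the same threshold independently.

For $n\ge3$, explicit improvements of $2n/3$ appeared in 2026.
Lei~\cite{Lei} gained the amount $n/500-1/180$, and Xu and
Zhao~\cite{XuZhao} gained $(n-2)/182$, both by estimating $\nabla^2h$.
Li and Zhao~\cite[Theorem~1.1]{LiZhao} obtained the much larger gap
recalled in \eqref{eq:main} below. They test the commutation formula for
$\nabla^2h$ against a cubic tensor built from the normal curvature. This
requires a lower bound for an invariant of degree six in $h$, which they
derive from Lu's weighted commutator inequality~\cite{Lu}, the DDVV
inequality~\cite{GeTang,Lu}, and an optimization in two variables.
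Ge, Jia, and Li~\cite{GeJiaLi} then established the sharp bound
$S_{\max}\ge n$ conjectured in~\cite{XuZhao}. Their proof combines seven
divergence identities with sum-of-squares certificates, found by
semidefinite programming and verified in exact arithmetic. The case
$n=3$, $q\ge3$ needs a further certificate of higher degree.

The aim of this note is a short proof of the theorem of Li and Zhao.
We keep their plan of combining the $S$-weighted Simons identity with a
second integral identity, but we commute derivatives of the Ricci tensor
instead of $h$. The normal connection then plays no part in the
commutation, and the resulting term of degree six is handled by the
Cauchy--Schwarz inequality. The constant also improves slightly.

\begin{theorem}\label{thm:main}
Suppose that $n\ge3$, $q\ge2$, and that $F:M^n\to\Sn^{n+q}(1)$ is a
minimal immersion of a closed manifold. Unless $F$ is totally geodesic,
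\begin{equation}\label{eq:main}
 S_{\max}\ge\frac{4n(n-1)}{5n-4}
 >\frac{n(288\sqrt6\,n-288)}{(288\sqrt6+192)n-137}
 >\frac{2n}{3}+\frac{31-9\sqrt6}{75}(n-2).
\end{equation}
\end{theorem}

\begin{remark}
The last two bounds in \eqref{eq:main} are those of~\cite{LiZhao}. The
proof of the first bound also works for $n=2$, where it gives the value
$4/3$ of the Veronese surface. For $n\ge3$ it does not recover the sharp
bound of~\cite{GeJiaLi}.
\end{remark}

Put $T=\sum_\alpha A_\alpha^2$, let $\Tz$ be its trace-free part, and set
$W=S^2+2|\Tz|^2$. The theorem follows from the two inequalities
\[
 \int_M(n-S)W\dd\le\int_MS(Q-S^2)\dd,
 \qquad
 Q-S^2\le\frac{n}{4(n-1)}\,W.
\]
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:pointwise}
contains the pointwise estimates. The integral inequality and the theorem
are proved in Section~\ref{sec:proof}. Appendix~\ref{sec:algebra} proves
the matrix estimate behind the second inequality. Beyond the structure
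equations, the only result we quote is \eqref{eq:simons}.

\section{Geometric preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
We work in local orthonormal frames $\{e_i\}$ of the tangent bundle and
$\{\nu_\alpha\}$ of the normal bundle. Sums run over all values of the
indices unless a restriction is shown. In particular, a sum over
$\alpha\ne\beta$ counts ordered pairs. Matrices and tensors carry the
Frobenius inner product, $d\mu$ is the Riemannian measure, and
$z_+=\max\{z,0\}$.

It is convenient to treat
\[
 h_{ij}=h(e_i,e_j),\qquad h_{ijk}=(\nabla_{e_k}h)(e_i,e_j)
\]
as normal vectors, so that $(A_\alpha)_{ij}=\ip{h_{ij}}{\nu_\alpha}$.
By the Codazzi equation $h_{ijk}$ is totally symmetric, and by minimality
$\sum_ih_{ii}=0$ and $\sum_ih_{iik}=0$. The sign of the curvature tensor
is chosen so that $R_{ijij}$ is a sectional curvature. The Gauss equation
gives
\begin{equation}\label{eq:gauss}
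 R_{ijij}=1+\ip{h_{ii}}{h_{jj}}-|h_{ij}|^2\qquad(i\ne j).
\end{equation}
Indices after a semicolon denote covariant derivatives, taken from left
to right. The Ricci identity for a $2$-tensor $T$ on $M$ reads
\begin{equation}\label{eq:ricci}
 T_{ij;kl}-T_{ij;lk}=\sum_r\bigl(T_{rj}R_{rikl}+T_{ir}R_{rjkl}\bigr).
\end{equation}

\subsection{The weighted Simons identity}
Formula \eqref{eq:simons} holds for every minimal immersion into the unit
sphere; see \cite{Simons,CdCK}. As in~\cite{LiZhao}, we multiply it by
$S$ and integrate over the closed manifold $M$. The result is
\begin{equation}\label{eq:weighted}
 \int_M\Bigl(S|\nabla h|^2+\frac12|\nabla S|^2\Bigr)\dd
 =\int_M(SQ-nS^2)\dd.
\end{equation}

\section{Pointwise estimates for the Ricci tensor}\label{sec:pointwise}

\subsection{The sectional-curvature contraction}
Define
\[
 T=\sum_\alpha A_\alpha^2,\qquad
 T_{ij}=\sum_l\ip{h_{il}}{h_{jl}},\qquad
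 \Tz=T-\frac SnI.
\]
Then $\tr T=S$ and $|\Tz|^2=|T|^2-S^2/n$. The Ricci tensor of $M$ is
$(n-1)I-T$.

\begin{lemma}\label{lem:curvature}
At a point of $M$, choose an orthonormal frame in which
$\Tz=\operatorname{diag}(t_1,\ldots,t_n)$. Then
\[
 \mathcal K:=\frac12\sum_{i,j}(t_i-t_j)^2R_{ijij}\ge(n-S)|\Tz|^2.
\]
\end{lemma}

\begin{proof}
Since $\sum_it_i=0$ and $\sum_ih_{ii}=0$, equation \eqref{eq:gauss} gives
\[
 \mathcal K=n|\Tz|^2-\Bigl|\sum_it_ih_{ii}\Bigr|^2
 -\frac12\sum_{i\ne j}(t_i-t_j)^2|h_{ij}|^2.
\]
By Cauchy--Schwarz, $|\sum_it_ih_{ii}|^2\le|\Tz|^2\sum_i|h_{ii}|^2$.
For $i\ne j$ we have $\frac12(t_i-t_j)^2\le t_i^2+t_j^2\le|\Tz|^2$.
The two subtracted terms therefore add up to at most $S|\Tz|^2$.
\end{proof}

\subsection{A companion to the Li--Li inequality}
The first estimate below is the inequality of Li and Li~\cite{LiLi}. The
second bounds the same excess $Q-S^2$ in terms of $T$. One argument, given
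in Appendix~\ref{sec:algebra}, proves both.

\begin{proposition}\label{prop:quartic}
Let $A_1,\ldots,A_q$ be real symmetric $n\times n$ matrices. Put
$S=\sum_\alpha|A_\alpha|^2$ and $T=\sum_\alpha A_\alpha^2$, and define
$Q$ as in \eqref{eq:simons}. Then
\[
 Q-S^2\le\frac12S^2
 \qquad\text{and}\qquad
 Q-S^2\le|T|^2.
\]
\end{proposition}

For $n\ge2$, the two estimates combine to give
\begin{equation}\label{eq:W}
 W:=S^2+2|\Tz|^2=\frac{n-2}{n}S^2+2|T|^2\ge\frac{4(n-1)}{n}(Q-S^2).
\end{equation}

\section{Proof of the curvature gap}\label{sec:proof}

We apply to $T$ the classical Bochner formula for symmetric $2$-tensors
(compare Berger and Ebin~\cite{BergerEbin}). Its derivative terms are
controlled by exactly the integrand on the left of \eqref{eq:weighted}.

\begin{lemma}\label{lem:integral}
Every minimal immersion of a closed manifold $M^n$ into the unit sphere
satisfies
\begin{equation}\label{eq:integral}
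 2\int_M(n-S)|\Tz|^2\dd
 \le\int_M\Bigl(S|\nabla h|^2+\frac12|\nabla S|^2\Bigr)\dd.
\end{equation}
\end{lemma}

\begin{proof}
Write $(\operatorname{div}T)_i=\sum_jT_{ij;j}$. Integration by parts gives
\begin{equation}\label{eq:bochner}
 \int_M\sum_{i,j,k}T_{ij}(T_{ik;jk}-T_{ik;kj})\dd
 =\int_M\Bigl(|\operatorname{div}T|^2
   -\sum_{i,j,k}T_{ij;k}T_{ik;j}\Bigr)\dd.
\end{equation}
Evaluate the left integrand at a point in the frame of
Lemma~\ref{lem:curvature}, where $T$ is diagonal with entries
$\mu_i=t_i+S/n$. By \eqref{eq:ricci}, it equals
\begin{equation}\label{eq:left}
 \sum_{i,k}(\mu_i^2-\mu_i\mu_k)R_{ikik}=\mathcal K\ge(n-S)|\Tz|^2.
\end{equation}

For the right integrand, put $X_{ijk}=\sum_l\ip{h_{il}}{h_{ljk}}$. This
tensor is symmetric in $j,k$, and $|X|^2\le S|\nabla h|^2$ by
Cauchy--Schwarz. Differentiating $T$ gives
\[
 T_{ij;k}=X_{ijk}+X_{jki},\qquad T_{ik;j}=X_{ijk}+X_{kij}.
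\]
Since $\sum_jX_{ijj}=0$ and $\sum_jX_{jji}=\frac12S_{;i}$, we have
\begin{equation}\label{eq:div}
 |\operatorname{div}T|^2=\frac14|\nabla S|^2.
\end{equation}
Finally, the identity $2(x+y)(x+z)=(x+y+z)^2+x^2-y^2-z^2$ yields
\begin{equation}\label{eq:cross}
 2\sum_{i,j,k}T_{ij;k}T_{ik;j}
 =\sum_{i,j,k}(X_{ijk}+X_{jki}+X_{kij})^2-|X|^2
 \ge-S|\nabla h|^2.
\end{equation}
Inserting \eqref{eq:left}, \eqref{eq:div} and \eqref{eq:cross} into
\eqref{eq:bochner} proves \eqref{eq:integral}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Replace the right-hand side of \eqref{eq:integral} using
\eqref{eq:weighted}, and add $\int_M(n-S)S^2\dd$ to both sides. Together
with \eqref{eq:W}, this gives
\[
 \int_M(n-S)W\dd\le\int_MS(Q-S^2)\dd\le\frac{n}{4(n-1)}\int_MSW\dd.
\]
Hence
\[
 n\int_MW\dd\le\frac{5n-4}{4(n-1)}\int_MSW\dd
 \le\frac{5n-4}{4(n-1)}\,S_{\max}\int_MW\dd.
\]
As $W\ge S^2$ and $S\not\equiv0$, the integral of $W$ is positive. The
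first inequality in \eqref{eq:main} follows.

It remains to compare the constants. Put $b=288\sqrt6$, so that
$700<b<720$. The second inequality in \eqref{eq:main} holds because, for
$n\ge3$,
\[
\begin{split}
 &4(n-1)\bigl((b+192)n-137\bigr)-(5n-4)(bn-288)\\
 &\qquad=(768-b)n^2+124n-604>48\cdot9+124\cdot3-604>0.
\end{split}
\]
For the third, we use $2(b-384)>590$ to get
\[
\begin{split}
 \frac{n(bn-288)}{(b+192)n-137}-\frac{2n}{3}
 &=\frac{(b-384)n-590}{3(b+192)-411/n}\\
 &>\frac{b-384}{3(b+192)}(n-2)=\frac{31-9\sqrt6}{75}(n-2).
\end{split}
\]
This completes the proof.
\end{proof}

\begin{remark}
In the notation of \cite[Section~2.1]{GeJiaLi}, we have integrated the
divergence of $Y_1+2(Y_2-Y_5)$, so our identity belongs to the family
described there. The weight is different. The quartic weights used
in~\cite{GeJiaLi} omit the invariant $|T|^2$, on which the present
argument depends.
\end{remark}

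\appendix

\section{Proof of Proposition~\ref{prop:quartic}}\label{sec:algebra}

We bound commutators by truncated eigenvalue gaps. This method comes from
Ge and Tang's proof of the DDVV inequality~\cite{GeTang}, where the
truncation level is $1$. The level $4/3$ occurs in the work of Ge, Xu,
You, and Zhou~\cite[Lemma~2.2]{GXYZ} with a constant upper bound, whereas
we need a bound by the fourth moment. The symmetrization in
\eqref{eq:J} is the one used in \cite[Appendix~A]{LiZhao}.

\subsection{A scalar estimate}
For a real symmetric matrix $E$ with eigenvalues
$\lambda_1,\ldots,\lambda_n$, set
\[
 \varphi_c(E)=\sum_{i<j}\bigl((\lambda_i-\lambda_j)^2-c\bigr)_+.
\]

\begin{lemma}\label{lem:scalar}
If $|E|=1$, then $\varphi_{3/2}(E)\le\frac12$ and
$\varphi_{4/3}(E)\le\frac43\tr E^4$.
\end{lemma}

\begin{proof}
Let $c\ge1$, and form the graph on $\{1,\ldots,n\}$ whose edges are the
pairs with $(\lambda_i-\lambda_j)^2>c$. Consider a connected component
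$V$ with $r\ge2$ vertices, and put $\sigma=\sum_{i\in V}\lambda_i^2\le1$.
It has at least $r-1$ edges, and
\[
 \sum_{i,j\in V,\ i<j}(\lambda_i-\lambda_j)^2
 =r\sigma-\Bigl(\sum_{i\in V}\lambda_i\Bigr)^2\le r\sigma.
\]
Its contribution to $\varphi_c(E)$ is therefore at most
\[
 r\sigma-c(r-1)
 \le\frac r2\sigma^2-\Bigl(c(r-1)-\frac r2\Bigr)
 \le\bigl(r-c(r-1)\bigr)\sigma^2.
\]
Here we used first $2\sigma\le1+\sigma^2$, and then $c(r-1)\ge r/2$ and
$\sigma^2\le1$. For $c=3/2$ and $c=4/3$, respectively, the last
expression is
\[
 \frac{3-r}{2}\,\sigma^2\le\frac12\sum_{i\in V}\lambda_i^2,
 \qquad
 \frac{4-r}{3}\,\sigma^2\le\frac43\cdot\frac{\sigma^2}{r}
 \le\frac43\sum_{i\in V}\lambda_i^4,
\]
where the second chain uses $r(4-r)\le4$ and Cauchy--Schwarz. Summing
over the components proves both claims.
\end{proof}

\subsection{Passage to matrix tuples}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:quartic}}]
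An orthogonal change in the index $\alpha$ preserves $S$, $T$ and $Q$.
We may thus diagonalize the Gram matrix of the tuple and discard the zero
matrices. Then $A_\alpha=\sqrt{x_\alpha}\,E_\alpha$, where $x_\alpha>0$
and the symmetric matrices $E_\alpha$ are orthonormal. With
\[
 u=\sum_\alpha x_\alpha^2,\qquad
 J=\sum_{\alpha\ne\beta}|[A_\alpha,A_\beta]|^2,
\]
we have $Q=u+J$ and $\sum_{\alpha\ne\beta}x_\alpha x_\beta=S^2-u$.

Let $c\ge1$ and put
$e_{\alpha\beta}=\bigl(|[E_\alpha,E_\beta]|^2-c\bigr)_+$. Fix $\alpha$,
and choose an orthonormal basis of $\mathbb R^n$ in which
$E_\alpha=\operatorname{diag}(\lambda_1,\ldots,\lambda_n)$. Since
$|E_\beta|=1$,
\[
 e_{\alpha\beta}
 =\Bigl(\sum_{i,j}\bigl((\lambda_i-\lambda_j)^2-c\bigr)
        (E_\beta)_{ij}^2\Bigr)_+
 \le\sum_{i<j}\bigl((\lambda_i-\lambda_j)^2-c\bigr)_+
        \cdot2(E_\beta)_{ij}^2.
\]
For $i<j$, apply Bessel's inequality to the unit matrix with entries
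$1/\sqrt2$ in positions $(i,j)$ and $(j,i)$. It gives
$\sum_\beta2(E_\beta)_{ij}^2\le1$, and hence
$\sum_\beta e_{\alpha\beta}\le\varphi_c(E_\alpha)$. Because
$e_{\alpha\beta}=e_{\beta\alpha}\ge0$ and
$2x_\alpha x_\beta\le x_\alpha^2+x_\beta^2$, it follows that
\begin{equation}\label{eq:J}
 J\le\sum_{\alpha\ne\beta}x_\alpha x_\beta(c+e_{\alpha\beta})
 \le c(S^2-u)+\sum_\alpha x_\alpha^2\,\varphi_c(E_\alpha).
\end{equation}

Take $c=3/2$. By Lemma~\ref{lem:scalar},
$J\le\frac32(S^2-u)+\frac12u$, which is $Q\le\frac32S^2$.

Now take $c=4/3$. The same lemma gives
\[
 \frac34J\le S^2-u+\sum_\alpha\tr A_\alpha^4.
\]
On the other hand, $|A_\beta A_\alpha|=|A_\alpha A_\beta|$ by
transposition, so the triangle inequality gives
\[
 \frac14J\le\sum_{\alpha\ne\beta}|A_\alpha A_\beta|^2
 =\sum_{\alpha\ne\beta}\tr(A_\alpha^2A_\beta^2)
 =|T|^2-\sum_\alpha\tr A_\alpha^4.
\]
The sum of these two inequalities is $Q\le S^2+|T|^2$.
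\end{proof}

\end{document}
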